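\documentclass[aps,notitlepage,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\mean}[1]{\langle#1\rangle}

\begin{document}
\title{Photon bundles of any shape in time and frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A two-level system driven by a continuous laser can release several
  photons in a single ``leapfrog'' transition, and it has been
  suggested that this could make it a universal multiphoton
  emitter. We prove that it can, at the level of the complete
  wavefunction. For any $N$ and any $N$-photon wave packet, we
  construct a finite set of static cavities that turns resonance
  fluorescence, in its steady state, into a stream of heralded copies
  of that wave packet. The fidelity and the purity of the stream can
  be brought arbitrarily close to one, at a rate that approaches a
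  quarter of the spontaneous emission rate.
\end{abstract}

\maketitle

Counting photons says little about what they are. Each has a time of
emission and a frequency, which cannot both be sharp, and several
photons can be entangled in these variables. For $N$ photons in one
beam, all this information is held by the \emph{wavefunction}
$\psi(t_1,\dots,t_N)$, whose Fourier transform is the amplitude for
their frequencies. A Fock state in a chosen pulse shape, a cluster
state of time bins and a N00N state of two colors are three choices
of~$\psi$. A source is \emph{universal} if it can be configured to
emit any of them, for any~$N$.

An unlikely candidate is \emph{resonance fluorescence}, the light of a
two-level system driven at its own frequency. The laser splits the
system into two \emph{dressed states}, whose transitions produce the
Mollow triplet~\cite{mollow,dressed}. The theory of frequency-resolved
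correlations~\cite{sensors} showed that the dressed states are also
connected by \emph{leapfrog} transitions, in which several photons
leave together and only the sum of their energies is
fixed~\cite{twophoton}, as was later observed~\cite{peiris}. A cavity
tuned to such a transition emits photons in groups of~$N$, or
\emph{bundles}~\cite{bundles}, with a rate and purity that are known
analytically~\cite{filtering}. Higher-order leapfrog transitions let
one photon announce a bundle~\cite{mollowcorr}. On these grounds, del
Valle, L\'opez Carre\~no and Laussy~\cite{source} proposed that
resonance fluorescence, surrounded by suitable cavities, could become a
universal multiphoton emitter, with adjustable photon number and
energies.

Bundle emission has since been extended to two modes~\cite{twomode},
to pulsed operation~\cite{dynamical} and to selection by interference
or dissipation~\cite{tang,zhang}. These schemes choose how many
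photons are emitted and into which modes, but they do not program the
wavefunction. Broad families of photonic states can be generated with
time-dependent controls, acting on an atom in a cavity~\cite{law}, on
a multilevel emitter~\cite{schon,gough} or on many atoms in a
waveguide~\cite{waveguide}. Static impurity models have recently been
shown to be universal for computation, in the different setting of
closed fermionic systems with a prepared initial
state~\cite{pham,arunachalam}. We know of no earlier result in which
one two-level system and one monochromatic laser, with no control and
no preparation, yield an arbitrary wavefunction. This is what we
establish here.

We use the model of Refs.~\cite{bundles,filtering} with several
cavities~$a_j$. In the frame of the laser, with $\hbar=1$,
$\sigma=\ket{\mathrm g}\bra{\mathrm e}$ and $n_j=a_j^\dagger a_j$,
\begin{align}
  H&=\Omega(\sigma+\sigma^\dagger)
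  +\sum_j\big[\Delta_jn_j+g_j(\sigma^\dagger a_j+\sigma a_j^\dagger)\big],
  \label{eq:H}\\
  \dot\rho&=-i[H,\rho]+\gamma\mathcal D[\sigma]\rho
  +\sum_j\kappa_j\mathcal D[a_j]\rho,
  \label{eq:master}
\end{align}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.
All the $\kappa_j$ are positive. Each cavity is damped and driven by a
bounded operator, so steady states exist and have finite photon-number
moments. Two cavities are singled out. The \emph{herald}~$h$ is
monitored by a detector, and the \emph{signal}~$c$ provides the useful
light. Their output rates are $r_h=\kappa_h\mean{n_h}$ and
$r_c=\kappa_c\mean{n_c}$. The target is any normalized state
\begin{equation}
  \ket\psi=\!\!\int\limits_{0<t_1<\dots<t_N<T}\!\!\!\!d^Nt\;
  \psi(t_1,\dots,t_N)\prod_{k=1}^N e^{-i\omega_st_k}b^\dagger(t_k)\ket{\mathrm{vac}}
  \label{eq:target}
\end{equation}
of the output field $b$ of the signal cavity, with envelope~$\psi$,
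duration~$T$ and carrier frequency~$\omega_s$.

Two numbers measure the quality of the source. The \emph{fidelity}~$F$
is the probability, given a herald click, that the signal output in
the following interval of length~$T$ is found in~$\ket\psi$. All
clicks are counted. The \emph{purity} is $\Pi=Nr_b/r_c$, where $r_b$
is the rate of heralds that are followed within~$T$ by exactly $N$
signal photons and no other herald. It is the fraction of all the
signal photons that belong to complete heralded bundles. Our result is
the following.

\emph{For every $N\ge1$, every envelope $\psi$ and every
  $0<\varepsilon<1$, there is a $\gamma_0>0$ with this property. For
  each decay rate $0<\gamma<\gamma_0$, one can choose $\Omega$,
  $\omega_s$ and finitely many cavities $(\Delta_j,g_j,\kappa_j)$ such
  that, in every steady state of Eq.~(\ref{eq:master}),}
\begin{equation}
  F\ge1-\varepsilon,\quad \Pi\ge1-\varepsilon,\quad
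  |4r_h/\gamma-1|\le\varepsilon.
  \label{eq:result}
\end{equation}
Since all rates can be rescaled together, the condition on~$\gamma$
only asks that the bundle be short compared with the lifetime of the
emitter.

The mechanism is the following. An ordinary fluorescence photon
leaves the system with some amplitude in the upper dressed
state. Leapfrog transitions spread its energy over the cavities, in a
superposition that encodes~$\psi$. The herald escapes, and the stored
superposition is read out into the signal, one photon at a time. The
proof has five steps. We define an ideal emitter of~$\psi$, give a
bound that compares emitters, show that leapfrog transitions realize
hopping on a lattice, build the ideal emitter on that lattice, and
finally control the steady state. Throughout, $\delta=\varepsilon/12$.

The first step uses the language of quantum jumps. An emitter is
specified by its no-jump Hamiltonian~$K$ and its jump operators $L_h$
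and~$L_c$. We call it \emph{dissipative} if
$i(K-K^\dagger)\ge L_h^\dagger L_h+L_c^\dagger L_c$. The amplitude for
a herald at time~$t_0$, signal photons at times $t_0+t_k$ and nothing
else up to $t_0+T$ is
\begin{equation}
  \mathcal A=e^{-iK(T-t_N)}L_ce^{-iK\tau_N}\cdots
  L_ce^{-iK\tau_1}L_he^{-iKt_0},
  \label{eq:amplitude}
\end{equation}
with waiting times $\tau_1=t_1$ and $\tau_k=t_k-t_{k-1}$ for
$k\ge2$. Wavefunctions of this form are continuous matrix product
states~\cite{cmps}. In the variables~$\tau_k$, the target is a unit
vector of $L^2(\mathbb R_+)^{\otimes N}$, which we expand in a product
basis.

Let $\Lambda$ be the $d\times d$ matrix with $-i/2$ on the diagonal,
$-i$ below it and $0$ above it. All entries of
$i(\Lambda-\Lambda^\dagger)$ equal one. In an eigenbasis $e_j$ of its
Hermitian part, with suitable phases,
\begin{equation}
  \Lambda=\mathrm{diag}(\theta_1,\dots,\theta_d)-\tfrac i2\ell\ell^{\mathsf T},
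  \label{eq:Lambda}
\end{equation}
with $\theta_j$ real and $\ell_j\ge0$. In fact $\ell_j>0$, since
$\Lambda$ has no real eigenvalue. Define
$f_j(\tau)=\ell^{\mathsf T}e^{-i\Lambda\tau}e_j$. The derivative of
$\mean{e^{-i\Lambda\tau}e_j,e^{-i\Lambda\tau}e_k}$ is $-f_j^*f_k$, so
the $f_j$ are orthonormal. Each is $e^{-\tau/2}$ times a polynomial of
degree less than~$d$. They therefore span the first $d$ Laguerre
functions, and these become complete as $d\to\infty$.

We label products of the $f_j$ by \emph{words} $v=j_1\dots j_n$ in
the letters $1,\dots,d$, of length $|v|=n\le N$. The word $pj$ is a
\emph{child} of~$p$, and words of length~$N$ are \emph{leaves}. Choose
$d\ge2$, a time~$T_1$ and nonzero coefficients~$\alpha_v$ with
$\sum|\alpha_v|^2=1$, such that
\begin{gather}
  \tilde\psi=\sum_{|v|=N}\alpha_v\,f_{j_N}(\tau_1)f_{j_{N-1}}(\tau_2)\cdots f_{j_1}(\tau_N)
  \label{eq:expansion}\\
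  \text{obeys}\quad(1-e^{-T_1})\,|\mean{\psi|\tilde\psi}|^2\ge1-\delta/4.
  \label{eq:overlap}
\end{gather}
The \emph{ideal emitter} has an idle state $\ket0$, a starting state
$\ket S$ and one state $\ket v$ per word, including the empty one. Its
operators are
\begin{equation}
  \begin{aligned}
    \bar K\ket S&=(\theta_S-\tfrac i2)\ket S,&
    \bar L_h\ket S&=\sum_{|v|=N}\alpha_v\ket v,\\
    \bar K\ket{pj}&=\sum_k\Lambda_{kj}\ket{pk},&
    \bar L_c\ket{pj}&=-\ell_j\ket p,
  \end{aligned}
  \label{eq:ideal}
\end{equation}
where $\theta_S$ is any real number and all other matrix elements
vanish. It is dissipative. The herald loads a superposition of words,
and each signal photon removes the last letter~$j$ after a wait of
amplitude~$-f_j$. Hence $\mathcal A\ket0=0$, while $\mathcal A\ket S$
is the empty-word state times
$(-1)^Ne^{-i\theta_St_0-t_0/2}\tilde\psi$.

The second step is an elementary estimate in the spirit of the limit
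theorems of Ref.~\cite{bouten}. Take two dissipative emitters, one
primed and one not, and a map~$W$ from the space of the unprimed one
to that of the primed one. Put
\begin{equation}
  \beta_1=\|K'W-WK\|,\quad \beta_2=\max_{\mu=h,c}\|L'_\mu W-WL_\mu\|.
\end{equation}
With $T_*=\max(T,T_1)$, we claim that for any unit vector~$\phi$,
\begin{equation}
  \|(\mathcal A'W-W\mathcal A)\phi\|_2\le(N+2)\big(T_*\beta_1+\sqrt{T_*}\,\beta_2\big),
  \label{eq:compare}
\end{equation}
where the norm includes the integration over $0<t_0<T_1$ and
$0<t_1<\dots<t_N<T$. Indeed, dissipativity makes $e^{-iK\tau}$ a
contraction and gives
$\int_0^\infty\|L_\mu e^{-iK\tau}\phi\|^2d\tau\le\|\phi\|^2$, and
likewise with primes. Duhamel's formula reads
\begin{multline}
  e^{-iK'\tau}W-We^{-iK\tau}\\
  =-i\int_0^\tau e^{-iK'(\tau-t)}(K'W-WK)e^{-iKt}dt.
\end{multline}
This has norm at most $T_*\beta_1$ for $\tau\le T_*$. After applying
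$L'_\mu$, its $L^2(0,T_*)$ norm on~$\phi$ is also at most
$T_*\beta_1$, by Minkowski's inequality. So
$(L'_\mu e^{-iK'\tau}W-WL_\mu e^{-iK\tau})\phi$ has $L^2$ norm at most
$T_*\beta_1+\sqrt{T_*}\beta_2$. Moving $W$ through the $N+2$ stages of
Eq.~(\ref{eq:amplitude}), each of which is a contraction, gives
Eq.~(\ref{eq:compare}).

The third step brings in the leapfrog transitions. That virtual
transitions of one atom can mix three cavity modes is known from
Ref.~\cite{kockum}, and designing a Hamiltonian at third order is the
method of perturbative gadgets~\cite{kempe}. What we add is a choice
of frequencies for which all the resonances can be listed. With
$\ket\pm=(\ket{\mathrm g}\pm\ket{\mathrm e})/\sqrt2$ and a small
parameter~$\xi$, we write Eq.~(\ref{eq:H}), up to a constant, as
\begin{equation}
  \begin{gathered}
    H=\xi^{-3}(H_0+\xi V+\xi^2D+\xi^3D'),\\
    H_0=R\ket+\bra++\sum_j\omega_jn_j,\\
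    V=\sum_ju_j(\sigma^\dagger a_j+\sigma a_j^\dagger).
  \end{gathered}
  \label{eq:scaling}
\end{equation}
Thus $\Omega=R/(2\xi^3)$ and $g_j=u_j/\xi^2$, while $D$ and $D'$,
which are linear in the~$n_j$, are corrections to the detunings. We
set $\ket S=\ket{+,\mathrm{vac}}$ and $\ket0=\ket{-,\mathrm{vac}}$.

There are two kinds of cavities. The \emph{axis} cavities, which
include $h$ and~$c$, have frequencies $0<\nu_i<R$, chosen so that $R$
and the~$\nu_i$ are linearly independent over the rationals. Let
$\mathcal M$ be a finite set of occupation vectors $m=(m_i)$ of these
cavities, with $|m|=\sum_im_i\ge2$ and $m\cdot\nu<R$. For each
$m\in\mathcal M$ we add a \emph{site} cavity~$q_m$ of frequency
$R-m\cdot\nu$. One photon in~$q_m$ and $m_i$ photons in each axis
cavity then make up exactly the energy~$R$ of~$\ket S$, which is the
leapfrog condition. Let $\ket{m;n_c,n_h}$ be this state, with the atom
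in $\ket-$, but with only $n_c\le m_c$ signal photons and $n_h\le m_h$
herald photons left. Let $\mathcal S$ be the span of all these states,
$\ket S$ and~$\ket0$.

The space $\mathcal S$ is a sum of complete eigenspaces of~$H_0$, which
we call \emph{shells}. The zero-energy shell is $\ket0$, since all
frequencies are positive. For an energy $R-k\nu_c-l\nu_h$, rational
independence lets us compare coefficients. The coefficient of~$R$
requires either the atom in $\ket+$ or exactly one site photon. In the
first case the state is~$\ket S$. In the second, the coefficients of
the~$\nu_i$ fix all the axis occupations. Within a shell, the
occupations of sites $m\ne m'$ differ by $2+\sum_i|m_i-m'_i|$ photons,
and those of $S$ and~$m$ by $1+|m|$. Both numbers are at least
three. As $V$ changes one occupation by one, no two states of a shell
are coupled below third order, and odd orders have no diagonal
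elements.

Let $P$ project on a shell of energy~$E$, let $G=(1-P)/(E-H_0)$, and
define
\begin{align}
  H_2&=P(VGV+D)P,\nonumber\\
  H_3&=P(VGVGV+D')P,\\
  W_\xi&=P+\xi GVP+\xi^2GVGVP\nonumber\\
  &\quad+\xi^3G(VGVGV+DGV-GVH_2)P.\nonumber
\end{align}
Using $PVP=0$ and $[D,P]=0$, a comparison of powers of~$\xi$ gives
\begin{equation}
  HW_\xi=W_\xi(\xi^{-3}E+\xi^{-1}H_2+H_3)+O(\xi).
  \label{eq:perturbation}
\end{equation}
Only finitely many states are involved, so the remainder is bounded in
norm.

The operator $H_2$ is diagonal. With the atom in $\ket-$, the shift
from $VGV$ is $e_--\sum_js_jn_j$, where $e_-$ is the shift of~$\ket0$
and $s_j=u_j^2R/[2(R^2-\omega_j^2)]$. The shift of $\ket S$ is
$e_+=e_-+\sum_js_j$. We choose
\begin{equation}
  D=\sum_js_jn_j+(e_+-e_-)\sum_mq_m^\dagger q_m,
\end{equation}
so that $H_2=e_+$ on every shell except $\ket0$. We write
$\hat E=\xi^{-3}H_0+\xi^{-1}H_2$, which is a number on each shell. We
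also take $D'=\sum_m\mu_mq_m^\dagger q_m$, with real $\mu_m$ still at
our disposal.

The off-diagonal elements of $H_3$ connect states that differ by
exactly three photons, and they are of two types. The first links $S$
to a site with $|m|=2$. For three distinct cavities with
$\omega_1+\omega_2+\omega_3=R$, it is $u_1u_2u_3$ times
\begin{equation}
  \chi_0=\frac{R^2}8\sum_{i\ne k}
  \frac1{\omega_i(R-\omega_i)\,\omega_k(R-\omega_k)}>0,
  \label{eq:chi0}
\end{equation}
where $i$ and $k$ are the first and last photons emitted. This follows
from $\mean{-|\sigma|+}=\frac12$ and from the value
$-R/[2\omega(R-\omega)]$ of the atomic resolvent between
$\bra{\mathrm e}$ and $\ket{\mathrm g}$ at energy $R-\omega$.

The second type links two sites that differ by one unit along an
axis~$i$. A site photon of frequency $\omega_3=\omega_1+\omega_2$
splits into another site photon and a photon of that axis, and the
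atom stays in~$\ket-$. The matrix element is
$\chi u_1u_2u_3\sqrt{n_i+1}$. To evaluate~$\chi$, note that adding a
constant to the atomic operator at any one vertex changes nothing. If
that vertex gives the atom the energy~$z$, and $y$ is the denominator
between the other two vertices in its absence, its three positions
contribute in proportion to
\begin{equation}
  \frac1{z(y+z)}+\frac1{y(y+z)}-\frac1{zy}=0.
\end{equation}
We may therefore replace $\sigma$ by $\sigma+\frac12$, which has
diagonal elements $0$ in $\ket-$ and $1$ in $\ket+$. Only the path
$-\to+\to+\to-$ survives. With $\mean{\mp|\sigma|\pm}=\pm\frac12$,
$U_k=1/(R-\omega_k)$ and $Y_k=1/(R+\omega_k)$, its six orderings give
\begin{equation}
  4\chi=U_1(U_3-Y_2)+U_2(U_3-Y_1)+Y_3(Y_1+Y_2)>0,
  \label{eq:chi}
\end{equation}
since $U_3>1/R>Y_k$. In short, $H_3$ describes hopping between the
nearest neighbors of~$\mathcal M$, with free on-site
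energies~$\mu_m$. Each link has a weight equal to a positive constant
times the product of three couplings~$u_j$.

The fourth step is to choose the lattice. As axes we take $h$, $c$, an
auxiliary cavity~$w$ and a memory cavity~$x_v$ for each nonempty word,
and we use the same letters for their unit vectors. Let $X_v$ be the
sum of the~$x_p$ over the nonempty prefixes~$p$ of~$v$, including~$v$
itself. The sites are
\begin{equation}
  \begin{aligned}
    A_v&=w+X_v &&(1\le|v|\le N),\\
    A'_v&=A_v+w,\quad A''_v=A_v+2w &&(|v|=N),\\
    B_v&=3w+h+X_v+(N-|v|)c &&(0\le|v|\le N),\\
    C_v&=B_v-c &&(0\le|v|<N).
  \end{aligned}
  \label{eq:sites}
\end{equation}
Together with the axes, this makes fewer than $9d^N$ cavities. We
choose their frequencies so that
\begin{equation}
  \nu_h\ge\tfrac R3,\quad N\nu_c\ge\tfrac R3,\quad
  (1-\delta)R\le\nu_h+N\nu_c<R,
  \label{eq:frequencies}
\end{equation}
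with the other $\nu_i$ small enough that $m\cdot\nu<R$ at all
sites. Rational independence holds for almost every such choice.

Two vectors $X_v$ are neighbors only when one word is a child of the
other. Comparing the numbers of $w$, $h$ and $c$ then shows that the
links are exactly those of Table~\ref{tab:links}. We give them the
weights listed there, in terms of a large parameter~$\lambda$ and of
positive numbers~$J_y$ to be fixed below. We also take
$\kappa_h=\kappa_c=\lambda^2$.

\begin{table}[t]
  \caption{All the links of the lattice. Here $v$ is a leaf, $p$ is
    nonempty in the second row, and $y$ is the right-hand site of the
    link. The weight is the matrix element of~$H_3$, except in the last
    row, where it multiplies $\sqrt{n_c+1}$.}
  \label{tab:links}
  \begin{ruledtabular}
    \begin{tabular}{lll}
      Link & Axis photons added & Weight\\
      \hline
      $S\to A_j$ & $w$ and $x_j$ & $\lambda J_y$\\
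      $A_p\to A_{pj}$ & $x_{pj}$ & $\lambda^2J_y$\\
      $A_v\to A'_v$, $A'_v\to A''_v$ & $w$ & $\lambda^2J_y$\\
      $A''_v\to B_v$ & $h$ & $\lambda^2J_y$\\
      $C_p\to B_{pj}$ & $x_{pj}$ & $\lambda\ell_j$\\
      $C_p\to B_p$ & $c$ & $\lambda^2$
    \end{tabular}
  \end{ruledtabular}
\end{table}

Any positive weights can be realized. Set $u=1$ for $w$, $h$, $c$ and
for the sites $B_p$ with $|p|<N$. The last row of the table fixes~$u$
at the sites~$C_p$. For the words with $1\le|v|<N$, taken by
increasing length, the fifth row fixes $u$ for~$x_v$, and the link
entering $A_v$ then fixes $u$ for~$A_v$. For each leaf there remain
five links. They prescribe the products of consecutive couplings in
the cyclic list $x_v,A_v,A'_v,A''_v,B_v$. A cycle of odd length has a
unique positive solution, as one sees by taking logarithms.

The first four rows of the table form a tree rooted at~$S$, which we
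call the \emph{loader}. Its terminal states are $\ket{B_v;0,1}$, with
$v$ a leaf. We design it backwards, from the amplitudes $\varphi_y$
that we want on its sites. Put $\varphi_S=1$, put $\varphi=\alpha_v$ on
the terminals, and let $|\varphi_y|=1$ elsewhere. Choose the phases so
that each site lags behind its parent~$y^-$ by an angle in $(0,\pi)$,
the lag being $\pi/2$ at the terminals. This is possible for any
phases of the~$\alpha_v$, because the three lags at $A_v$, $A'_v$ and
$A''_v$ belong to one leaf only and can add up to any angle in
$(0,3\pi)$. Let $I_y$ be the sum of $|\alpha_v|^2/2$ over the terminals
at or below~$y$, and set
\begin{equation}
  J_y=I_y/\,\mathrm{Im}(\varphi_y^*\varphi_{y^-})>0.
\end{equation}
At a terminal, $J_y\varphi_{y^-}-\frac i2\varphi_y=0$. At any other
site $y\ne S$, with children~$z$, the number
\begin{equation}
  \bar\mu_y=-\varphi_y^*\Big(J_y\varphi_{y^-}+\sum_zJ_z\varphi_z\Big)
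  \label{eq:onsite}
\end{equation}
is real, since $I_y=\sum_zI_z$. We take $\mu_y=\lambda^2\bar\mu_y$ on
these sites, $\mu=\theta_j$ on $B_{pj}$, and $\mu=0$ on the others.

On $\mathcal S$, the lattice is then an emitter with jump operators
$\lambda h$ and $\lambda c$ and with
\begin{equation}
  H_3-\tfrac i2\lambda^2(n_c+n_h)=\lambda^2K_2+\lambda K_1+K_0,
\end{equation}
where the $K_i$ do not depend on~$\lambda$. We reduce it by adiabatic
elimination~\cite{bouten,reiter}. Let $P_s$ project on the \emph{slow}
states $\ket0$, $\ket S$ and $\ket v=\ket{B_v;0,0}$, and call the other
basis states \emph{fast}. From the table, $K_2P_s=P_sK_2=0$ and
$P_sK_1P_s=0$, while $K_0$ is diagonal.

The operator $K_2$ is invertible on the fast space. If $K_2\phi=0$
there, the imaginary part of $\mean{\phi|K_2\phi}$ shows that $\phi$
contains no $c$ or $h$ photon. It is thus supported on the states
$\ket{C_p;0,0}$ and on the interior of the loader. The component of
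$K_2\phi$ on $\ket{B_p;1,0}$ forces $\phi$ to vanish on
$\ket{C_p;0,0}$. The components on the terminals force it to vanish on
the sites~$A''_v$, and then on the whole loader, by climbing from
children to parents. We may therefore define
\begin{equation}
  \begin{gathered}
    W_\lambda=P_s+\lambda^{-1}W_1+\lambda^{-2}W_2,\\
    W_1=-K_2^{-1}K_1P_s,\quad W_2=-K_2^{-1}(1-P_s)K_1W_1.
  \end{gathered}
\end{equation}
Equation~(\ref{eq:onsite}) and the terminal condition give the first
of the following formulas. The second comes from inverting $K_2$ on
the pair $\ket{C_p;0,0}$, $\ket{B_p;1,0}$:
\begin{equation}
  \begin{aligned}
    W_1\ket S&=\sum_{y\ne S}\varphi_y\ket y,\\
    W_1\ket{pj}&=-\ell_j\big(\tfrac i2\ket{C_p;0,0}+\ket{B_p;1,0}\big).
  \end{aligned}
\end{equation}
It follows that $hW_1=\bar L_h$, $cW_1=\bar L_c$ and
$K_0P_s+P_sK_1W_1=\bar K$, which are the operators of
Eq.~(\ref{eq:ideal}). In particular, the eigenvalue on $\ket S$ is
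$\sum_jJ_{A_j}\varphi_{A_j}$, with imaginary part
$-\sum_jI_{A_j}=-\frac12$. Expanding in~$\lambda$,
\begin{equation}
  \begin{gathered}
    (\lambda^2K_2+\lambda K_1+K_0)W_\lambda=W_\lambda\bar K+O(\lambda^{-1}),\\
    \lambda hW_\lambda=W_\lambda\bar L_h+O(\lambda^{-1}),\\
    \lambda cW_\lambda=W_\lambda\bar L_c+O(\lambda^{-1}).
  \end{gathered}
  \label{eq:elimination}
\end{equation}

We now return to the physical system, and give all the cavities other
than $h$ and~$c$ a small loss rate~$\eta\le\lambda^2$. From here on,
$K=H-\frac i2(\gamma\sigma^\dagger\sigma+\sum_j\kappa_jn_j)$,
$L_h=\lambda h$ and $L_c=\lambda c$, and $\mathcal A$ is the
corresponding amplitude. We compare this emitter with
$(\hat E+\bar K,\bar L_h,\bar L_c)$ through $W=W_\xi W_\lambda$. The
space $\mathcal S$ is stable under $h$ and~$c$, $W_\xi=1+O(\xi)$ on
it, and $W_\lambda$ commutes with~$\hat E$. By
Eqs.~(\ref{eq:perturbation}) and~(\ref{eq:elimination}),
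\begin{equation}
  \beta_1,\;\beta_2,\;\|W-P_s\|\le O(\lambda^{-1})+O_\lambda(\xi+\eta+\gamma),
  \label{eq:errors}
\end{equation}
where the constant in $O_\lambda$ may depend on~$\lambda$. Each signal
photon lowers $\hat E$ by $\omega_s=\nu_c/\xi^3$. The only effect of
$\hat E$ on the ideal amplitude is therefore to supply the carrier in
Eq.~(\ref{eq:target}) and a phase that depends on~$t_0$ alone.

To project on the target, define
\begin{equation}
  M(t_0)=\int d^Nt\,\psi^*e^{i\omega_s\sum_{k=1}^Nt_k}\mathcal A,\quad
  Q=\int_0^{T_1}M^\dagger M\,dt_0.
\end{equation}
Dissipativity and the Cauchy--Schwarz inequality give $0\le Q\le1$. For
the ideal emitter, the mean value of~$Q$ in
$\ket{\mathrm g,\mathrm{vac}}=(\ket S+\ket0)/\sqrt2$ is half the
left-hand side of Eq.~(\ref{eq:overlap}). By Eqs.~(\ref{eq:compare})
and~(\ref{eq:errors}), we can fix $\lambda$ large and then $\eta$
small, so that
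\begin{equation}
  \bra{\mathrm g,\mathrm{vac}}Q\ket{\mathrm g,\mathrm{vac}}\ge\tfrac12(1-\delta/2)
  \label{eq:single}
\end{equation}
for all sufficiently small $\gamma$ and~$\xi$.

The fifth step concerns the steady state~$\rho$. It is needed because
the system might, in the long run, drift out of $\mathcal S$ and emit
mostly unwanted photons. Conservation of energy rules this out. Let
$n=\sum_jn_j$. Only the dissipators change the mean value of $\xi^3H$,
so its stationarity reads
\begin{equation}
  \sum_j\kappa_j\omega_j\mean{n_j}
  =-\frac{\gamma R}4\mean{\sigma+\sigma^\dagger}+O_\lambda(\xi)(1+\mean n).
  \label{eq:balance}
\end{equation}
The first term on the right is at most $\gamma R/4$. The left-hand side
is at least $\eta\omega_{\min}\mean n$, where $\omega_{\min}>0$ is the
smallest cavity frequency. Hence, as $\xi\to0$ with all else fixed,
\begin{equation}
  \mean n\le\frac{\gamma R}{4\eta\omega_{\min}}+O(\xi),\quad
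  \nu_hr_h+\nu_cr_c\le\frac{\gamma R}4+O(\xi).
  \label{eq:power}
\end{equation}
In the equation of motion of $\mean{i(\sigma-\sigma^\dagger)}$, the
drive contributes a term of size
$\xi^{-3}R\mean{2\sigma^\dagger\sigma-1}$ and all other terms are
$O(\xi^{-2})$. Stationarity thus gives
$\mean{\sigma^\dagger\sigma}=\frac12+O(\xi)$.

A fluorescence photon leaves the atom in $\ket{\mathrm g}$. The weight
of $\sigma\rho\sigma^\dagger$ outside the cavity vacuum is at most
$\mean n$, so in trace norm
\begin{equation}
  \big\|\sigma\rho\sigma^\dagger-\tfrac12\ket{\mathrm g,\mathrm{vac}}\bra{\mathrm g,\mathrm{vac}}\big\|_1
  \le2\sqrt{\mean n}+\mean n+O(\xi).
  \label{eq:reset}
\end{equation}
Expanding the master equation according to the last jump, and keeping
only the histories in which it was a fluorescence photon emitted less
than $T_1$ ago, we obtain the operator inequality
\begin{equation}
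  \rho\ge\gamma\int_0^{T_1}e^{-iKt}\sigma\rho\sigma^\dagger e^{iK^\dagger t}dt.
\end{equation}
The rate $r=\gamma\,\mathrm{Tr}(Q\sigma\rho\sigma^\dagger)$ is therefore
a lower bound on the rate of heralds that are followed by the
state~$\ket\psi$ and by no other jump. In particular,
\begin{equation}
  r\le Fr_h\le r_h,\qquad Nr\le Nr_b\le r_c.
  \label{eq:rates}
\end{equation}
We now fix $\gamma_0$ so small that Eq.~(\ref{eq:single}) applies and
that, by Eq.~(\ref{eq:power}),
$2\sqrt{\mean n}+\mean n\le\delta/16$ for small~$\xi$. Given
$\gamma<\gamma_0$, we choose $\xi$ last.
Equations~(\ref{eq:single}), (\ref{eq:power}) and~(\ref{eq:reset})
then give
\begin{equation}
  r\ge(1-\delta)\frac\gamma4,\qquad
  \nu_hr_h+\nu_cr_c\le(1+\delta)\frac{\gamma R}4.
  \label{eq:twobounds}
\end{equation}
By Eq.~(\ref{eq:frequencies}), the successful bundles use up almost all
this power, and what is left for everything else is
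\begin{multline}
  \nu_h(r_h-r)+\nu_c(r_c-Nr)\\
  \le\big[1+\delta-(1-\delta)^2\big]\frac{\gamma R}4\le3\delta\frac{\gamma R}4.
\end{multline}
Both terms on the left are nonnegative, so $r_h-r\le9\delta\gamma/4$
and $r_c-Nr\le9N\delta\gamma/4$. With Eq.~(\ref{eq:rates}), both $F$
and $\Pi$ are at least $(1-\delta)/(1+8\delta)\ge1-9\delta$. Finally,
Eq.~(\ref{eq:twobounds}) gives $4r/\gamma\le(1+\delta)/(1-\delta)$,
whence $1-\delta\le4r_h/\gamma\le1+12\delta$. This proves
Eq.~(\ref{eq:result}).

The rate $\gamma/4$ has a simple meaning. Fluorescence photons are
emitted at the rate $\gamma/2$, and each leaves the atom in the upper
dressed state with probability one half. It is the saturated bundle
rate of the single-cavity scheme~\cite{filtering}. Here it is reached
for every~$N$ and every wavefunction, although no transition involves
more than three cavity photons. The price is paid in hardware. The
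number of cavities grows like the number $d^N$ of amplitudes being
programmed, and the parameters must be chosen in a strict hierarchy,
with very narrow cavities and a very large Rabi splitting. We have not
optimized these requirements. Our result is an existence theorem for
the model of Eqs.~(\ref{eq:H}) and~(\ref{eq:master}), which assumes the
rotating-wave and Markov approximations, and we do not claim that the
construction is within reach of present experiments.

In conclusion, the universal emitter proposed in Ref.~\cite{source}
exists within the standard model of cavity quantum electrodynamics, and
it is configurable well beyond the number and energies of its
photons. One two-level system, one continuous laser and a finite set of
fixed cavities can emit any $N$-photon wavefunction, with any
entanglement in time and frequency. They do so in the steady state,
with a herald for each bundle and with an arbitrarily small fraction of
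unwanted photons in the signal. It remains to find how few cavities,
and how modest a hierarchy of rates, suffice for the states of
practical interest.

\end{document}
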